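\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\tfrac12}
\renewcommand{\d}{\mathrm{d}}
\numberwithin{equation}{section}

\title[The $q$-analogue of the PCC via four triangles]{On the $q$-analogue of the pair correlation conjecture\\ via four triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Generalized Riemann Hypothesis, Quesada-Herrera proved that long averages of the $q$-analogue of Montgomery's function $F(\alpha,\,T)$ lie between $0.982144$ and $1.077542$. We give a short proof, from the same arithmetic input, that can be checked entirely by hand. It smooths the function once, with a non-negative combination of four triangles whose Fourier transform is a square. The resulting bounds are explicit and uniform in the interval.
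\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pair correlation and averages of $F(\alpha,\,T)$}
Assume the Riemann Hypothesis, and let $N(T)$ count the zeros $\hh+i\gamma$ of $\zeta(s)$ with $0<\gamma\le T$. Montgomery \cite{Mo} encoded the differences between these zeros in the function
\[
F(\alpha,\,T):=\frac{1}{N(T)}\sum_{0<\gamma,\,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}\,\frac{4}{4+(\gamma-\gamma')^2},
\]
which he evaluated asymptotically for $|\alpha|<1$. By a theorem of Goldston \cite{Go-pair}, Montgomery's Pair Correlation Conjecture holds if and only if the mean of $F(\alpha,\,T)$ over every fixed bounded interval in $[1,\infty)$ tends to $1$. Carneiro, Chandee, Chirre, and Milinovich \cite{CCCM} used Fourier optimization to place the means over long intervals between $0.9278$ and $1.3302$.

\subsection{The $q$-analogue}
Much closer bounds are known for a family of Dirichlet $L$-functions. From now on, we assume the Generalized Riemann Hypothesis (GRH) for these functions. Fix a smooth function $W\ge0$ with compact support in $(1,2)$, and a continuous real function $\Phi$ with compact support in $(0,\infty)$, neither identically zero. Writing $\widetilde\Phi(s):=\int_0^\infty\Phi(x)\,x^{s-1}\,\d x$, we require that
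\[
\Phi(1/x)=\Phi(x),\qquad \widetilde\Phi(it)\ge0\quad (t\in\R),\qquad \widetilde\Phi(it)\ll|t|^{-2}\quad(|t|\to\infty).
\]
Following Chandee, Lee, Liu, and Radziwi\l\l\ \cite{CLLR}, set\footnote{In the arXiv version of \cite{QH}, the sum over $\gamma_\chi$ in \eqref{eq:F} is printed outside the absolute value. The proofs there use the definition given here.}
\begin{align}
N_\Phi(Q)&:=\sum_q\frac{W(q/Q)}{\phi(q)}\sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\,q)}\ \sum_{\gamma_\chi}\widetilde\Phi(i\gamma_\chi)^2,\label{eq:N}\\
F_\Phi(\alpha)=F_\Phi(\alpha,\,Q)&:=\frac1{N_\Phi(Q)}\sum_q\frac{W(q/Q)}{\phi(q)}\sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\,q)}\bigg|\sum_{\gamma_\chi}\widetilde\Phi(i\gamma_\chi)\,Q^{i\alpha\gamma_\chi}\bigg|^2.\label{eq:F}
\end{align}
Here $\chi$ is primitive, and $\hh+i\gamma_\chi$ runs through the non-trivial zeros of $L(s,\chi)$, with multiplicity. We always take $Q$ large, so that $N_\Phi(Q)>0$. It is conjectured in \cite{CLLR} that $F_\Phi(\alpha)\to1$ whenever $|\alpha|\ge1$. In this direction, Quesada-Herrera proved the following.

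\begin{theoremA}[{\cite[Theorem 1]{QH}}]
Assume GRH. For each $b\ge1$ and each fixed $\ell\ge\ell_0(b)$,
\[
0.982144+o(1)<\frac1\ell\int_b^{b+\ell}F_\Phi(\alpha,\,Q)\,\d\alpha<1.077542+o(1)\qquad(Q\to\infty).
\]
\end{theoremA}

We give a simple proof of this theorem, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Assume GRH. There is a number $Q_0$, depending only on $\Phi$ and $W$, such that
\[
0.9822\,\ell-\frac b{10}-5\ \le\ \int_b^{b+\ell}F_\Phi(\alpha,\,Q)\,\d\alpha\ \le\ 1.0734\,\ell+5
\]
for all $Q\ge Q_0$, $b\ge0$, and $\ell\ge4$.
\end{theorem}

Theorem A follows on dividing by $\ell$. The average is at least $0.98215$ once $\ell\ge2000(b+50)$, and it is at most $1.0774$ once $\ell\ge1250$. As in \cite{QH}, the threshold for the upper bound does not involve $b$.

\subsection{Earlier proofs}
The proof in \cite{QH} compares the characteristic function of an interval with a sum of equally spaced translates of a test function. This leads to two non-smooth extremal problems, for which good functions are found by a computer search.

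The closest work to ours is that of Carneiro, Milinovich, and Ramos \cite{CMR}, later axiomatized in \cite{DIR}. They replaced the sum of translates by a convolution, and reduced both bounds to one extremal problem over the Cohn--Elkies class. Their constants, $0.9858$ and $1.0650$, are better than ours. They first approximate the test function by a bandlimited one. The convolution is then only an approximate majorant or minorant, and they control the defect by a previously known bound for integrals over short intervals. Finally, the value $1.0650$ rests on a computation: it is the bound for this extremal problem that Chirre, Gon\c{c}alves, and de Laat \cite{CGL} found by semidefinite programming.

We take the idea of convolving from \cite{CMR}. In the lower bound, we separate the diagonal and bound $\sin y/y$ from below, as in \cite{CCCM, CMR}; this goes back to an argument of Goldston \cite{Go}. Our contribution is the observation that, for Theorem A, all the remaining steps can be replaced by the identity
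\[
4\sin^2 2\theta+\sin^2\theta+4\sin^2\tfrac{3\theta}2-4\sin^2\tfrac\theta2=(2\sin2\theta+\sin\theta)^2 .
\]
It yields a compactly supported kernel $K$, made of four triangles, with both $K\ge0$ and $\widehat K\ge0$. Since $K\ge0$, the integrals of $F_\Phi$ and $F_\Phi*K$ are compared by an inclusion of intervals, and no preliminary bound or approximation is needed. Since $\widehat K\ge0$, the function $F_\Phi*K-1$ is a cosine series with non-negative coefficients. Both bounds are read off from the sum of these coefficients, and evaluating that sum takes one elementary integral.

Section \ref{sec:smoothing} contains the smoothing argument. In Section \ref{sec:kernel}, we write down the kernel and deduce Theorem \ref{thm:main}.

\subsection{Notation}
We write $x_+:=\max\{x,\,0\}$ and $\widehat K(x):=\int_\R K(\alpha)\,e^{-2\pi i\alpha x}\,\d\alpha$.

\section{Smoothing and the average of $F_\Phi(\alpha)$}\label{sec:smoothing}

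Like the earlier proofs, ours starts from the asymptotic formula for $F_\Phi(\alpha)$ in the range $|\alpha|<2$. Apart from the classical bound for the number of zeros in a unit interval, it is the only result that we quote in the proof.

\begin{theoremB}[{Chandee, Lee, Liu, and Radziwi\l\l\ \cite[Theorem 1.2]{CLLR}}]
Assume GRH, and fix $\varepsilon>0$. Put $f(\alpha):=\min\{|\alpha|,\,1\}$ and $I:=\frac1{2\pi}\int_\R|\widetilde\Phi(it)|^2\,\d t$. As $Q\to\infty$, uniformly for $|\alpha|\le2-\varepsilon$,
\[
F_\Phi(\alpha,\,Q)=(1+o(1))\Big(f(\alpha)+I^{-1}\,\Phi(Q^{-|\alpha|})^2\log Q\Big)+O\Big(|\Phi(Q^{-|\alpha|})|\sqrt{f(\alpha)\log Q}\Big).
\]
\end{theoremB}

\noindent (The introduction of \cite{CLLR} notes that our decay condition on $\widetilde\Phi$ suffices in place of the smoothness of $\Phi$.)

Integrate this formula against a continuous function $K$ with compact support in $(-2,2)$. We have $\Phi(Q^{-|\alpha|})=\Phi(Q^\alpha)$, and $I=\int_\R\Phi(e^u)^2\,\d u$ by Plancherel's theorem. The substitution $u=\alpha\log Q$ therefore shows that the term with $\Phi^2$ contributes $K(0)+o(1)$, and that the last term contributes $O((\log Q)^{-1/2})$. As $f(\alpha)=1-(1-|\alpha|)_+$, we get
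\begin{equation}\label{eq:E}
\lim_{Q\to\infty}\int_\R K(\alpha)\big(F_\Phi(\alpha,\,Q)-1\big)\,\d\alpha=E(K),\quad\text{where}\quad E(K):=K(0)-\int_{-1}^1K(\alpha)(1-|\alpha|)\,\d\alpha.
\end{equation}
One integral of this type controls $F_\Phi$ on all long intervals.

\begin{lemma}\label{lem:smoothing}
Assume GRH, and fix $Q$. Let $K$ be even, continuous, and supported in $[-2,2]$, with $K\ge0$, $\widehat K\ge0$, and $\widehat K(0)=1$. Put $\eta:=\int_\R K(\alpha)(F_\Phi(\alpha)-1)\,\d\alpha$. Then, for $b\ge0$ and $\ell\ge4$,
\[
\ell-4-\eta\left(\frac{b+\ell}{\pi+1}+b+2\right)\ \le\ \int_b^{b+\ell}F_\Phi(\alpha)\,\d\alpha\ \le\ (1+\eta)(\ell+4).
\]
\end{lemma}

\begin{proof}
Let $G(\alpha):=\int_\R F_\Phi(\alpha+y)\,K(y)\,\d y$. This is an average of translates of the non-negative function $F_\Phi$, each by a distance of at most $2$. Hence
\begin{equation}\label{eq:sandwich}
\int_{b+2}^{b+\ell-2}G(\alpha)\,\d\alpha\ \le\ \int_b^{b+\ell}F_\Phi(\alpha)\,\d\alpha\ \le\ \int_{b-2}^{b+\ell+2}G(\alpha)\,\d\alpha.
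\end{equation}

The inner sums in \eqref{eq:F} converge absolutely, since $L(s,\chi)$ has $O(\log(q(|t|+2)))$ zeros with $|\gamma_\chi-t|\le1$. Expand their squares. By \eqref{eq:N}, the products of each summand with its own conjugate contribute exactly $1$ to $F_\Phi$. Taking real parts of the other products, we obtain
\[
F_\Phi(\alpha)=1+\sum_jc_j\cos(2\pi x_j\alpha),\qquad c_j\ge0,\qquad\sum_jc_j<\infty,
\]
with real frequencies $x_j$ (some of which may be zero). Since $K$ is even, it follows that
\begin{equation}\label{eq:G}
G(\alpha)=1+\sum_jc_j\widehat K(x_j)\cos(2\pi x_j\alpha).
\end{equation}
The coefficients $c_j\widehat K(x_j)$ are non-negative, and their sum is $G(0)-1=\eta$. Thus $G\le1+\eta$ everywhere, and \eqref{eq:sandwich} gives the upper bound.

For the lower bound, note that $\sin y\ge-y/(\pi+1)$ for $y\ge0$. This is clear unless $\pi<y<\pi+1$, and in that range $\sin y\ge\pi-y\ge-y/(\pi+1)$. Consequently, for $x\in\R$ and $0\le u\le v$,
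\[
\int_u^v\cos(2\pi x\alpha)\,\d\alpha\ \ge\ \int_0^v\cos(2\pi x\alpha)\,\d\alpha-u\ \ge\ -\frac v{\pi+1}-u.
\]
Apply this to each cosine in \eqref{eq:G}, with $u=b+2$ and $v=b+\ell-2$, and use \eqref{eq:sandwich}.
\end{proof}

\section{Choosing the kernel}\label{sec:kernel}

\subsection{Proof of Theorem \ref{thm:main}}
For $t>0$, the triangle $T_t(\alpha):=(t-|\alpha|)_+$ satisfies
\begin{equation}\label{eq:triangle}
\widehat{T_t}(x)=\left(\frac{\sin\pi tx}{\pi x}\right)^2\quad\text{and}\quad
E(T_t)=t-2\int_0^{\min\{t,\,1\}}(t-\alpha)(1-\alpha)\,\d\alpha=\frac{1-(1-t)_+^3}{3}.
\end{equation}
For $\hh<a<1$, define
\[
K:=\frac{4T_{2a}+T_1+4\,(T_{a+1/2}-T_{a-1/2})}{(4a+1)^2}.
\]
This function is even, continuous, and supported in $[-2a,2a]\subset(-2,2)$. It is non-negative because $T_t$ increases with $t$. The identity $\sin^2(A+B)-\sin^2(A-B)=\sin2A\,\sin2B$, with $A=\pi ax$ and $B=\pi x/2$, gives
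\[
\widehat K(x)=\left(\frac{2\sin2\pi ax+\sin\pi x}{(4a+1)\,\pi x}\right)^2,
\]
so $\widehat K\ge0$ and $\widehat K(0)=1$. By \eqref{eq:triangle}, $E$ takes the value $\frac13$ on each of $T_{2a}$, $T_1$, and $T_{a+1/2}$, and we find that
\[
E(K)=\frac{5+4\left(\frac32-a\right)^3}{3\,(4a+1)^2}\ \longrightarrow\ \frac{11}{150}=0.07333\ldots\qquad(a\to1^-).
\]

Fix $a$ such that $E(K)<0.0734$. By \eqref{eq:E}, there is a $Q_0=Q_0(\Phi,W)$ such that $\eta\le0.0734$ in Lemma~\ref{lem:smoothing} for all $Q\ge Q_0$. Since $0.0734/(\pi+1)<0.0178$, that lemma yields
\[
\ell-4-0.0178\,(b+\ell)-0.0734\,(b+2)\ \le\ \int_b^{b+\ell}F_\Phi(\alpha,\,Q)\,\d\alpha\ \le\ 1.0734\,(\ell+4).
\]
The left-hand side equals $0.9822\,\ell-0.0912\,b-4.1468$, and the right-hand side equals $1.0734\,\ell+4.2936$. This proves Theorem \ref{thm:main}, and with it Theorem A. \qed

\subsection{Remarks on other kernels and families}
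The functional $E$ also governs Montgomery's method for counting simple zeros in this family. There, the single triangle $T_2/4$ gives $E=\frac1{12}$ \cite{CLLR}, which is too large for Theorem A. Sono \cite{So} reached $E<0.0678$ with reproducing kernel Hilbert spaces. Kernels that change sign give $E\le0.0650$ \cite{CGL}; see also \cite{Xu} for optimized piecewise linear ones. Our kernel gives up a little of this precision in exchange for an exact calculation. In the limit $a\to1^-$, it is the self-convolution of the step function with values $\frac25,\frac35,\frac35,\frac25$ on the four quarters of $[-1,1]$, whereas the constant function $\hh$ on that interval gives $T_2/4$.

\begin{remark}
Theorem A is extended in \cite[Section 2.3]{QH} to the $\Gamma_1(q)$-analogue of $F(\alpha,\,T)$, under GRH for that family as well. This analogue is again a positive combination of squares like those in \eqref{eq:F}, normalized by its diagonal, and it obeys the formula of Theorem B by \cite[Theorem 1.1]{CKL}. The proof above therefore applies to it without change.
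\end{remark}

\end{document}
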